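# Exact scattering amplitudes for coaxial Aharonov-Bohm rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering of a plane wave on any number of coaxial circular Aharonov-Bohm flux lines is solved for arbitrary fluxes, at every energy and in every dimension $d\ge2$. In two dimensions one such ring is a pair of opposite vortices, and in three dimensions it is a thin toroidal solenoid. For $N$ rings each partial amplitude is a bilinear expression in vectors with $2N$ components. These vectors obey an isomonodromic system of differential equations and are fixed uniquely by an explicit Riemann-Hilbert problem. For one ring the system reduces to the Painlevé V equation. In three dimensions this gives a convergent expansion in $kR$ to all orders, whose first term is the scattering length $R(1-2\alpha)\tan\pi\alpha$.

## 1. Introduction

A magnetic flux line in a laboratory is closed. The Aharonov-Bohm effect [1] was confirmed with a toroidal magnet [2], while its exactly solved models are almost all planar.

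Bogomolny, Mashkevich and Ouvry [3] studied the planar version of a closed flux line: two vortices with fluxes $\pm\alpha$ at distance $2R$. Using the Riemann-Hilbert method they found the leading term of the amplitude for $kR\to0$, and they left finite $kR$ open. Bogomolny [4] later solved the two-vortex problem through the Painlevé III equation. His method goes back to Myers [5] and is close to the theory of Sato, Miwa and Jimbo [6]. Related equations for strips were obtained by Shanin [7]. Low-energy resolvent expansions for several planar vortices were proved in [8].

Less is known in three dimensions. Toroidal solenoids have been treated by approximate methods [9, 10], by general scattering theory [11] and at high velocity [12]. The only exact amplitude at finite energy known to us is for a single thin ring with flux $1/2$, which separates in spheroidal coordinates (see [13]).

Here we solve the problem for every flux and energy, and for any number of coaxial rings. From [4–7] we take the idea of applying symmetry generators to the wave function and cancelling the resulting singularities with auxiliary solutions. For $d\ge3$ this does not close within one partial wave, because translation along the axis is the only useful generator that preserves it. The new step is to use the translations and rotations that connect neighbouring partial waves. They give a finite closed system.

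The paper is organized as follows. Section 2 sets up the problem. Section 3 derives the amplitude and the differential equations. Section 4 identifies the required solution by a Riemann-Hilbert problem. Section 5 reduces the case of one ring to Painlevé V, and Section 6 treats small $kR$ in three dimensions. Section 7 collects the results. The analytic estimates are in the Appendix.

## 2. General formalism

Write a point of $\mathbb R^d$ as $(\mathbf y,z)$ and put $\rho=|\mathbf y|$. Ring $j$ is the set $\rho=R_j$, $z=z_j$, where $z_1<\dots<z_N$. It carries a flux $0<\alpha_j<1$.

In the singular gauge, $(\Delta+k^2)\Psi=0$ away from the discs spanned by the rings, and

$$\Psi|_{z_j+0}=e^{2\pi i\alpha_j}\Psi|_{z_j-0},\qquad \partial_z\Psi|_{z_j+0}=e^{2\pi i\alpha_j}\partial_z\Psi|_{z_j-0}\qquad(\rho<R_j).\tag{1}$$

The physical wave function is bounded near the rings. The problem of [3] is $d=2$, $N=1$.

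Let $\Psi$ be $\rho^{1-d/2}\psi(\rho,z)$ times a spherical harmonic of degree $l$ in $\mathbf y/\rho$. Then

$$\Big(\partial_\rho^2+\partial_z^2+k^2-\frac{\mu(\mu-1)}{\rho^2}\Big)\psi=0,\qquad \nu=l+\frac{d-3}2,\quad \mu=\nu+\frac12,\tag{2}$$

and $\rho^{-\mu}\psi$ is smooth and even in $\rho$ near the axis. The reduced problem depends on $d$ and $l$ only through $\nu\in\{-\frac12,0,\frac12,\dots\}$.

The incident partial wave with axial momentum $\lambda=k\cos\theta$ is

$$\phi(\lambda)=\rho^{1/2}p^{-\nu}J_\nu(p\rho)\,e^{i\lambda z},\qquad p^2=k^2-\lambda^2.\tag{3}$$

It is entire in $\lambda$ and $k$. Let $\psi(\lambda)$ be the solution of (1), (2) that is bounded near the rings and differs from $\phi(\lambda)$ by an outgoing wave. Define

$$\langle g,\chi\rangle=\int(\chi\,\partial_rg-g\,\partial_r\chi)\,ds,\qquad T_\nu(\lambda',\lambda)=\langle\psi(\lambda),\phi(-\lambda')\rangle,\tag{4}$$

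where the integral is over a half-circle in the $(\rho,z)$ half-plane enclosing all rings.

The full transition amplitude $\mathcal T$ is the same integral of $\Psi$ and $e^{-i\mathbf k'\cdot\mathbf r}$ over a large sphere. The Bessel expansion of plane waves gives
$$\mathcal T=(2\pi)^{d-1}\sum_l(pp')^l\,T_\nu\,\Pi_l,$$
where $\Pi_l$ is the kernel of the projector on harmonics of degree $l$, evaluated at the two transverse directions. For $d=2$ the amplitude of [3] is $\mathcal T/4i$. For $d=3$ the usual amplitude is

$$f=-\frac{\mathcal T}{4\pi}=-\frac12\sum_{m=-\infty}^{\infty}(k^2\sin\theta\sin\theta')^{|m|}\,T_{|m|}(k\cos\theta',k\cos\theta)\,e^{im(\varphi'-\varphi)}.\tag{5}$$

Near ring $j$ put $w=\rho-R_j+i(z-z_j)$, with $|\arg w|<\pi$. Call a solution $g$ *admissible* if it is $O(1/|w|)$ at every ring. By Appendix A.1,

$$g=s_j^+\frac{w^{\alpha_j-1}}{\Gamma(\alpha_j)}+s_j^-\frac{\bar w^{-\alpha_j}}{\Gamma(1-\alpha_j)}+a_j\frac{w^{\alpha_j}}{\Gamma(1+\alpha_j)}+b_j\frac{\bar w^{1-\alpha_j}}{\Gamma(2-\alpha_j)}+O(|w|).\tag{6}$$

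We collect the pairs $(s_j^+,s_j^-)$ into a vector $\operatorname{sing}g\in\mathbb C^{2N}$ and the pairs $(a_j,b_j)$ into $\operatorname{reg}g$.

Let $\operatorname{Im}k\ge0$, $k\ne0$. For every $s\in\mathbb C^{2N}$ there is exactly one outgoing admissible solution $Gs$ with $\operatorname{sing}Gs=s$ (Appendix A.2). Hence there is a matrix $Q$ such that

$$\operatorname{reg}g=Q\operatorname{sing}g\qquad\text{for every outgoing admissible }g.\tag{7}$$

Our main unknown is the vector
$$Y(\lambda)=\operatorname{reg}\psi(\lambda),$$
with components $a_j(\lambda)$, $b_j(\lambda)$. It is entire in $\lambda$. Both $Y$ and $Q$ are analytic in $k$, including at all real $k\neq0$.

A tilde will refer to the dual problem, with fluxes $-\alpha_j$ and with $w$ and $\bar w$ exchanged in (6). Thus $(\tilde a_j,\tilde b_j)$ is simply $(b_j,a_j)$ for the fluxes $1-\alpha_j$.

Let $g$ be admissible and let $\chi$ be an admissible dual solution. Shrink the contour in (4) to small circles around the rings. The cuts and the axis contribute nothing, and (6) gives

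$$\langle g,\chi\rangle=(\operatorname{reg}g)^TM\operatorname{sing}\chi-(\operatorname{sing}g)^TM\operatorname{reg}\chi,\qquad M=\bigoplus_j4\sin\pi\alpha_j\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{8}$$

The bracket of two outgoing waves vanishes. Therefore

$$Q^TM=M\tilde Q,\qquad \langle Gs,\phi(\lambda)\rangle=-s^TM\tilde Y(\lambda),\qquad\langle\phi(\lambda),\tilde Gs\rangle=Y(\lambda)^TMs.\tag{9}$$

It follows that *the vectors $Y(\lambda)$ span $\mathbb C^{2N}$*. Indeed, if $Y(\lambda)^TMs=0$ for all $\lambda$, then $\tilde Gs$ has zero far field. It then vanishes outside a ball, and by unique continuation it vanishes everywhere, so $s=0$.

## 3. Exact solution at finite energy

In this section we take $\operatorname{Im}k>0$, so that outgoing means exponentially decaying. The resulting identities extend to real $k$ by analyticity. A hat denotes a quantity with index $\nu+1$. We use the diagonal matrices

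$$\sigma=\bigoplus_j\operatorname{diag}(1,-1),\quad\Theta=\bigoplus_j\operatorname{diag}(\alpha_j,1-\alpha_j),\quad Z=\bigoplus_j\operatorname{diag}(z_j-iR_j,\,z_j+iR_j),\tag{10}$$

and $\mathsf R=\bigoplus_j\operatorname{diag}(R_j,R_j)$.

Transverse translations, and rotations that tilt the axis, act through

$$P_\pm=\mp\partial_\rho+\mu/\rho,\qquad L_\pm=zP_\pm\pm\rho\,\partial_z.\tag{11}$$

Direct commutation shows that $P_+$ and $L_+$ map solutions of index $\nu$ to solutions of index $\nu+1$, while $P_-$ and $L_-$ map them back. They preserve (1), the condition on the axis and exponential decay. The Bessel recurrences give

$$P_-\hat\phi=\phi,\quad P_+\phi=p^2\hat\phi,\quad L_-\hat\phi=-i\partial_\lambda\phi,\quad L_+\phi=-i\big(p^2\partial_\lambda-2(\nu+1)\lambda\big)\hat\phi.\tag{12}$$

For a bounded solution $\psi$, the expansion (6) continues with multiples of $w^{1+\alpha_j}/\Gamma(2+\alpha_j)$ and $\bar w^{2-\alpha_j}/\Gamma(3-\alpha_j)$, and the remainder is $O(|w|^2)$. Let $Y_1$ be the vector of these further coefficients. Near ring $j$,
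$$z\partial_\rho-\rho\partial_z=z_j\partial_\rho-R_j\partial_z-\partial/\partial\arg w.$$
Differentiating the expansion therefore gives

$$\begin{aligned}
\operatorname{sing}\partial_z\psi&=i\sigma Y,&\operatorname{reg}\partial_z\psi&=i\sigma Y_1,\\
\operatorname{sing}P_\pm\psi&=\mp Y,&\operatorname{reg}P_\pm\psi&=\mp Y_1+\mu\mathsf R^{-1}Y,\\
\operatorname{sing}L_\pm\psi&=\mp ZY,&\operatorname{reg}L_\pm\psi&=Z\operatorname{reg}P_\pm\psi+i\sigma(\mu\pm\Theta)Y.
\end{aligned}\tag{13}$$

The rules for $P_-$ and $L_-$ will be used with $\hat\psi,\hat Y,\hat Y_1$ in place of $\psi,Y,Y_1$.

**Translation along the axis.** The function $(\partial_z-i\lambda)\psi(\lambda)$ is outgoing, so it equals $G(i\sigma Y)$. Equation (7) gives

$$Y_1=(\lambda\sigma+\sigma Q\sigma)Y.\tag{14}$$

Now take the bracket of the same function with $\phi(-\lambda')$. Translation invariance of (4) gives $\langle\partial_z\psi,\phi(-\lambda')\rangle=i\lambda'T_\nu$. By (9), $i(\lambda'-\lambda)T_\nu=-iY(\lambda)^T\sigma M\tilde Y(-\lambda')$, that is,

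$$\boxed{\;T_\nu(\lambda',\lambda)=4\sum_{j=1}^N\sin\pi\alpha_j\,\frac{a_j(\lambda)\tilde b_j(-\lambda')-b_j(\lambda)\tilde a_j(-\lambda')}{\lambda-\lambda'}\;}\tag{15}$$

**Transverse translations.** By (12), the functions $P_-\hat\psi-\psi$ and $P_+\psi-p^2\hat\psi$ are outgoing. Hence

$$\operatorname{reg}P_-\hat\psi=Y+Q\hat Y,\qquad \operatorname{reg}P_+\psi=p^2\hat Y-\hat QY.\tag{16}$$

Define
$$X=\sigma\hat Y,\qquad C=Q\sigma-\sigma\hat Q-\mu\sigma\mathsf R^{-1}.$$
With (13) and (14), the relations (16) become $Y=(\lambda-C)X$ and $p^2X=-(\lambda+C)Y$. Since the vectors $X(\lambda)$ span $\mathbb C^{2N}$,

$$Y=(\lambda-C)X,\qquad C^2=k^2.\tag{17}$$

**Rotations.** The function $L_-\hat\psi+i\partial_\lambda\psi$ is outgoing. From (7), (13) and (16),
$$Z(Y+Q\hat Y)+i\sigma(\mu-\Theta)\hat Y+i\partial_\lambda Y=QZ\hat Y.$$
Put $U=\Theta-\frac12+i[Z,Q\sigma]$. The last relation reads $\partial_\lambda Y=iZY+(U-\nu)X$, or

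$$\boxed{\;\partial_\lambda Y=\Big[iZ+\frac{(U-\nu)(\lambda+C)}{\lambda^2-k^2}\Big]Y\;}\tag{18}$$

The fourth identity in (12) gives, in the same way,
$$\big(p^2(\partial_\lambda-iZ)-2(\nu+1)\lambda\big)X=-(V+\nu+1)(\lambda-C)X,$$
where $V=\sigma\hat U\sigma=U-i[Z,C]$. On the other hand, substituting (17) into (18) gives
$$p^2(\partial_\lambda-iZ)X=-(\lambda+C)(V-\nu-1)X.$$
On subtraction the terms proportional to $\lambda$ cancel, leaving $VC+CV=0$. The matrix $[Z,C]$ anticommutes with $C$, because $C^2$ is scalar. Thus

$$UC+CU=0.\tag{19}$$

**Displacement of the rings.** The variation of $\psi$ under a change of $R_j$ and $z_j$ is outgoing. By Appendix A.2, its singular part is $-i\sigma\,dZ\,Y$ and its regular part is $dY-i\sigma\,dZ\,Y_1$. Equations (7) and (14) give

$$dY=(i\lambda\,dZ+\Omega)Y,\qquad\Omega=i[dZ,Q\sigma].\tag{20}$$

The matrix $\Omega$ is determined by $U$. Its diagonal is zero, and $\Omega_{ab}=U_{ab}\,d\ln(Z_a-Z_b)$ for $a\ne b$.

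At index $\nu+1$, equation (20) reads $dX=(i\lambda\,dZ+\Omega-i[dZ,C])X$. Apply $d$ to $Y=(\lambda-C)X$ and to $\partial_\lambda Y=iZY+(U-\nu)X$, and use $[Z,\Omega]=[dZ,U]$. All powers of $\lambda$ cancel, and the spanning property gives the closed system

$$dC=[\Omega,C]+iC[dZ,C],\qquad dU=[\Omega,U]+i[dZ,(U-\nu)C].\tag{21}$$

These are the compatibility conditions of (18) and (20). They are isomonodromic deformation equations of the Jimbo–Miwa–Môri–Sato type [14].

Finally, rescaling all lengths by $c>0$ gives
$$Y(c\lambda;ck,Z)=c^{\Theta-\mu}Y(\lambda;k,cZ),\qquad Q(ck,Z)=c^\Theta Q(k,cZ)\,c^{1-\Theta}.$$
Let $D=k\partial_k$ at fixed rings and fixed $\lambda/k$. Differentiating at $c=1$ and using (20) and (21), we find the dependence on energy:

$$DC=C+[U,C]+iC[Z,C],\qquad DU=i[Z,(U-\nu)C],\qquad DY=(i\lambda Z+U-\nu)Y.\tag{22}$$

## 4. Riemann-Hilbert approach

It remains to say which solution of these equations describes the scattering. It is enough to do so at $k=i\kappa$ with $\kappa>0$. Equations (22) then carry the solution to real $k$ without meeting a singularity.

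Let $e_j^\pm$ be the basis of $\mathbb C^{2N}$. Let $\mathcal G$ be the vector whose components are the dual solutions $\tilde GM^{-1}e_j^\pm$. Then $Y=\langle\phi,\mathcal G\rangle$ by (9). Near ring $j$,

$$\mathcal G=\frac1{4\pi}\Big[\Gamma(\alpha_j)w^{-\alpha_j}e_j^++\Gamma(1-\alpha_j)\bar w^{\alpha_j-1}e_j^-\Big]+O(|w|^{\gamma_j}),\qquad\gamma_j=\min(\alpha_j,1-\alpha_j).\tag{23}$$

Cut the $\lambda$ plane along the rays $\Sigma_\pm=\pm i[\kappa,\infty)$, both oriented towards infinity. Put $q=(\lambda^2-k^2)^{1/2}$ with $\operatorname{Re}q>0$, and
$$\eta=\rho^{1/2}q^\nu K_\nu(q\rho)\,e^{i\lambda z}.$$
On the rays $p$ is real, and $q=-i|p|$ on the left side and $q=i|p|$ on the right. Expressing $K_\nu$ through Hankel functions gives $\eta_{\rm left}-\eta_{\rm right}=i\pi|p|^{2\nu}\phi$.

With $g=i\lambda\mathcal G-\partial_z\mathcal G$, define on the plane $z=z_j$

$$\Phi_j(\lambda)=\int_0^{R_j}\phi\,\big[g|_{z_j+0}-g|_{z_j-0}\big]\,d\rho,\qquad\Xi_j(\lambda)=\frac1{i\pi}\int_{R_j}^\infty\eta\,g\,d\rho.\tag{24}$$

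Finite parts are taken at $\rho=R_j$. The powers in (23) are not integers, so the boundary value of $g$ on either side of the plane is the sum of its finite parts on the two intervals. The vector $\Phi_j$ is entire. The vector $\Xi_j$ is analytic off the rays and is $O(|\lambda\mp k|^{-1/2})$ at their ends.

For $\lambda\in\Sigma_\pm$ consider $W(z)=\int_0^\infty\phi\,g\,d\rho$. By Green's identity $W$ is constant between the planes of the rings, and it jumps by $\Phi_j$ at $z_j$. Its total increment is $\langle\phi,\mathcal G\rangle$. Hence, by analyticity, for all $\lambda$

$$Y=\sum_{j=1}^N\Phi_j.\tag{25}$$

On $\Sigma_+$ the factor $e^{i\lambda z}$ decays as $z\to+\infty$, so $W=0$ above all rings. On $\Sigma_-$, $W=0$ below all rings. This determines $W(z_j\pm0)$. We subtract from it the integral over the disc, using $g|_{z_j+0}=e^{-2\pi i\alpha_j}g|_{z_j-0}$ there. The result is

$$\Xi_{j,\rm left}-\Xi_{j,\rm right}=|p|^{2\nu}\times\begin{cases}\dfrac{\Phi_j}{e^{2\pi i\alpha_j}-1}-\displaystyle\sum_{n>j}\Phi_n,&\lambda\in\Sigma_+,\\[3mm]\dfrac{\Phi_j}{1-e^{-2\pi i\alpha_j}}+\displaystyle\sum_{n<j}\Phi_n,&\lambda\in\Sigma_-.\end{cases}\tag{26}$$

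The behaviour at large $\lambda$ is fixed by (23). Appendix A.3 shows that, uniformly up to the rays and with principal branches,

$$\sqrt{2\pi}\,e^{-i\lambda z_j}\Phi_j=\lambda^{\alpha_j-\mu}e^{\lambda R_j}e_j^++(-\lambda)^{1-\alpha_j-\mu}e^{-\lambda R_j}e_j^-+O\big(|\lambda|^{-\mu}e^{R_j|\operatorname{Re}\lambda|}\big),\tag{27}$$

$$\begin{aligned}2\sqrt{2\pi}\,\sin\pi\alpha_j\;e^{-i\lambda z_j}\Xi_j={}&\begin{cases}\lambda^{\mu-\alpha_j}e^{-\lambda R_j}e_j^-,&\operatorname{Re}\lambda>0,\\-(-\lambda)^{\mu+\alpha_j-1}e^{\lambda R_j}e_j^+,&\operatorname{Re}\lambda<0\end{cases}\\&+O\big(|\lambda|^{\mu-1}e^{-R_j|\operatorname{Re}\lambda|}\big).\end{aligned}\tag{28}$$

*The stated analyticity, the bound at $\pm k$ and conditions (26)–(28) have exactly one solution.* Existence is given by (24). For uniqueness, let $\mathbf F$ be the matrix with columns $\Phi_1,\Xi_1,\dots,\Phi_N,\Xi_N$ of any solution.

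Near $\pm k$, subtract from $\Xi_j$ the combination of the $\Phi_n$ in (26) times a suitable constant multiple of $q^{2\nu}$ (for odd $2\nu$) or $q^{2\nu}\ln q$ (for even $2\nu$). This removes the jump. The remaining isolated singularity is removable by the bound at $\pm k$. These column operations have determinant one and are the same for all solutions. The jump (26) also has determinant one, so $\det\mathbf F$ is entire.

The leading terms on the right of (27) and (28) form $2\times2$ blocks of determinant one. The errors, multiplied on the right by the inverse blocks, are $O(|\lambda|^{-\gamma_j})$. Thus $\mathbf F=(1+o(1))\mathbf F_\infty$, where $\mathbf F_\infty$ is the matrix of leading terms.

By Liouville's theorem, $\det\mathbf F$ is a nonzero constant times $\exp(2i\lambda\sum z_j)$. For two solutions, $\mathbf F'\mathbf F^{-1}$ is therefore entire and tends to $1$. Hence they coincide.

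The vector $Y$ is now given by (25). Together with $\hat Y$ it determines $C$ and $U$ through (17) and (18), by the spanning property.

## 5. One ring and the Painlevé V equation

Take $N=1$, $z_1=0$ and $R_1=1$, and write $t=kR$ in place of $k$. Then $iZ=\sigma$ and $D=t\partial_t$.

The reflection $z\to-z$ exchanges the problem with its dual. Hence $\tilde Y(-\lambda)=Y(\lambda)$ and $\tilde Q=Q$, and (9) gives $Q_{11}=Q_{22}$. Equations (15) and (22) yield

$$T_\nu=4\sin\pi\alpha\,\frac{ab'-ba'}{\lambda-\lambda'},\qquad(D+2\mu)T_\nu=4\sin\pi\alpha\,(ab'+ba'),\tag{29}$$

where $a,b$ are taken at $\lambda$ and $a',b'$ at $\lambda'$.

Both $U$ and $C$ are traceless:

$$U=\begin{pmatrix}\delta&u_+\\u_-&-\delta\end{pmatrix},\qquad C=\begin{pmatrix}h&c_+\\c_-&-h\end{pmatrix},\qquad\delta=\alpha-\tfrac12.\tag{30}$$

Here $u_+=-2Q_{12}$, $u_-=-2Q_{21}$ and $h=Q_{11}-\hat Q_{11}-\mu$.

We first record the unitarity relation. For real $t>0$, the far field of an outgoing solution $g$ is $r^{-1/2}e^{itr}$ times a function of modulus $p^{\mu}|\langle g,\phi(-\lambda)\rangle|/(2\sqrt t)$. Thus
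$$\langle g,\bar g\rangle=\frac i2\int_{-t}^tp^{2\nu}|\langle g,\phi(-\lambda)\rangle|^2\,d\lambda.$$
Taking $g=Gs$ and using (8) and (9), we obtain, entry by entry,

$$\operatorname{Im}Q=\frac14\int_{-t}^tp^{2\nu}\,Y\bar Y^TM\,d\lambda.\tag{31}$$

In particular $\operatorname{Im}u_\pm<0$, because neither $a$ nor $b$ vanishes identically.

Put $E=h^2-t^2$ and $v=\frac12(u_+c_--u_-c_+)$. The constraints (17) and (19) say that $c_+c_-=-E$ and $u_\pm c_\mp=\pm v-\delta h$. In components, (22) reads

$$Dh=h+2v+2E,\quad Dc_\pm=(1+2h\pm2\delta)c_\pm\mp2hu_\pm,\quad Du_\pm=2(\delta\mp\nu)c_\pm-2hu_\pm.\tag{32}$$

The function $E$ is not identically zero. Otherwise one of $c_\pm$ would vanish identically, and then so would the corresponding $u_\pm$. From (32) and the constraints,
$$Dv=v+2\nu E+2h(\delta^2+u_+u_-)=v+2\nu E+\frac{2h(v^2-\delta^2t^2)}E.$$
Eliminating $v$ by the first equation of (32) gives

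$$\boxed{\;(h^2-t^2)D^2h-h(Dh)^2+2t^2Dh-4\alpha(1-\alpha)t^2h=4(h+\mu)(h^2-t^2)^2\;}\tag{33}$$

The substitution $h=t\cos\vartheta$ turns this into
$$\ddot\vartheta+\frac{\dot\vartheta}t=2\sin2\vartheta+\frac{4\mu}t\sin\vartheta-\frac{4\delta^2\cos\vartheta}{t^2\sin^3\vartheta}.$$
Then $y=-\cot^2(\vartheta/2)=(h+t)/(h-t)$ obeys the Painlevé V equation

$$\ddot y=\Big(\frac1{2y}+\frac1{y-1}\Big)\dot y^2-\frac{\dot y}t+\frac{\delta^2(y-1)^2}{2t^2}\Big(y-\frac1y\Big)-\frac{8\mu y}t-\frac{8y(y+1)}{y-1}.\tag{34}$$

The other entries follow from $h$ by one quadrature:

$$\frac{Dc_\pm}{c_\pm}=\frac{hDh-(1\pm2\delta)t^2}{E},\qquad u_\pm=\frac{\pm v-\delta h}{c_\mp},\qquad v=\frac{Dh-h}2-E.\tag{35}$$

Since $Q$ and $\hat Q$ are analytic there, $h$, $c_\pm$ and $u_\pm$ have no poles in $\operatorname{Im}t\ge0$, $t\ne0$.

For $\mu=0$, the function $(h/t)^2$ of the variable $2t$ satisfies the equation found in [4] for two opposite vortices. The dimension and the angular momentum enter (34) only through the term $-8\mu y/t$.

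## 6. Small $kR$ limit in three dimensions

Now let $\nu=m=0,1,2,\dots$, which also covers every higher odd dimension. In this case $Q$ and $Y$ are analytic at $t=0$ (Appendix A.2), and the transcendent can be specified by a power series.

At $t=0$ put $\xi=w/(w+2)$. This maps the half-plane onto the unit disc, and (2) becomes $\Delta_\xi g=4\mu(\mu-1)(1-|\xi|^2)^{-2}g$. Separation of variables gives

$$Ge^-=\frac{\sin\pi\alpha}{2^\alpha\pi}\,\frac{\Gamma(\mu)\Gamma(\mu+\alpha)}{\Gamma(2\mu)}\;\xi^\alpha(1-|\xi|^2)^\mu\,{}_2F_1\big(\mu,\mu+\alpha;2\mu;1-|\xi|^2\big).\tag{36}$$

The solution $Ge^+$ follows by $\alpha\to1-\alpha$ and $\xi\to\bar\xi$. Gauss's connection formula at $\xi=0$ gives
$$Q_{22}(0)=\frac{\alpha(1-\alpha)}2,\qquad Q_{12}(0)=-4^{-\alpha}\frac{\Gamma(\mu+\alpha)}{\Gamma(\mu-\alpha)}.$$

At large distance $\xi\to1$ and $1-|\xi|^2\simeq4\rho/r^2$. At $t=\lambda=0$ the incident wave is $\phi=\rho^\mu/(2^mm!)$. Evaluating the second bracket in (9), we find the values of $a$ and $b$ at this point:

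$$a_0=\frac{2^{m-\alpha}\,\Gamma(\mu+\alpha)}{\sqrt\pi\,(2m)!},\qquad b_0=\frac{2^{m+\alpha-1}\,\Gamma(\mu+1-\alpha)}{\sqrt\pi\,(2m)!}.\tag{37}$$

The matrices (30) at $t=0$ are therefore given by

$$h=-\mu,\qquad c_\pm=\pm\mu\,(a_0/b_0)^{\pm1},\qquad u_\pm=(m\mp\delta)(a_0/b_0)^{\pm1}.\tag{38}$$

Write $h=-\mu+\sum_{n\ge1}h_nt^n$. The coefficient of $t^n$ in (33) expresses $\mu^2(n^2-4\mu^2)h_n$ through earlier coefficients. So every coefficient is determined except $h_{2m+1}$.

For imaginary $t$ the map $g\mapsto\overline{g(\rho,-z)}$ preserves the problem, so $Q$ is real. Hence the odd coefficients $h_n$ are imaginary. By (31), $\operatorname{Im}Q_{11}=\sin\pi\alpha\int p^{2m}a\bar b\,d\lambda$, while $\operatorname{Im}\hat Q_{11}=O(t^{2m+3})$. The leading term gives

$$h_{2m+1}=i\,\frac{2^{2m+1}(m!)^2}{(2m+1)!}\;a_0b_0\sin\pi\alpha.\tag{39}$$

Thus *$h$ is the unique solution of (33) that is analytic at the origin and satisfies $h(0)=-\mu$ and (39).*

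Equations (35) and (38) then give $U$. The last equation of (22) gives the Taylor series of $Y$ at fixed $x=\cos\theta$. Its recursion involves the matrix $n+m-U(0)$, which is invertible for $n\ge1$ because $U(0)$ has eigenvalues $\pm m$. All these series converge near $t=0$.

By (29), the leading term of every partial amplitude is

$$T_m\big|_{t=0}=\frac{4a_0b_0\sin\pi\alpha}\mu=\frac{2^{2m+2}\sin\pi\alpha\;\Gamma(m+\frac12+\alpha)\,\Gamma(m+\frac32-\alpha)}{\pi\,(2m)!\,(2m+1)!}.\tag{40}$$

The same product of gamma functions occurs in the one-point function of a massless scalar field near a monodromy defect [15, 16], which is conformally related to the problem at $k=0$.

In particular $T_0=2\ell$ and $T_1=\frac23(1-\delta^2)\ell$ at $t=0$, where

$$\ell=(1-2\alpha)\tan\pi\alpha.\tag{41}$$

For $m=0$ the first steps of the recursion give, up to $O(t^3)$,
$$\begin{aligned}
h&=-\tfrac12+\tfrac i2\ell t+\big(\tfrac12\ell^2-\tfrac83\alpha(1-\alpha)\big)t^2,\\
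(b_0/a_0)^{\pm1}u_\pm&=\mp\delta-i\ell t-(4\delta^2+\ell^2\pm2\delta)t^2,\\
a/a_0+b/b_0&=2+(4\delta x-2i\ell)t+\big[(1+2\delta^2)x^2-2i\delta\ell x-6\delta^2-2\ell^2\big]t^2,\\
a/a_0-b/b_0&=2xt+2\delta(x^2-1)t^2.
\end{aligned}$$
We insert these into (29) and (5) and restore $R$. With $x'=\cos\theta'$,

$$\begin{aligned}f=-\ell R\Big\{1&+\big[\delta(x+x')-i\ell\big]t+\Big[\frac{1+2\delta^2}6(x^2+x'^2)+\frac{4\delta^2-1}3xx'-2\delta^2-\ell^2\\&-i\delta\ell(x+x')+\frac23(1-\delta^2)\sin\theta\sin\theta'\cos(\varphi'-\varphi)\Big]t^2+O(t^3)\Big\}.\end{aligned}\tag{42}$$

The total cross-section is $4\pi\ell^2R^2\,[1+(2\alpha-1)kR\cos\theta+O(k^2R^2)]$. Unless $\alpha=\frac12$, it depends on the side from which the wave meets the ring.

Two comparisons are available. At $\alpha=\frac12$, (41) gives the scattering length $2R/\pi$. This is the capacity of a disc, as it should be.

The second comparison is formal and is not used elsewhere. Let $R_{\rm eff}$ be the radius of the Dirichlet sphere in dimension $2\mu+2$ that has the same static amplitude as the ring. Then (40) reads
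$$\Big(\frac{R_{\rm eff}}R\Big)^{2\mu}=\frac{\sin\pi\alpha\;\Gamma(\mu+\alpha)\Gamma(\mu+1-\alpha)}{\sqrt\pi\,\Gamma(\mu+1)\Gamma(\mu+\frac12)}.$$
Letting $\mu\to0$ in this expression gives
$$\ln\frac{R_{\rm eff}}R\to\frac12\Big[\frac{\Gamma'}{\Gamma}(\alpha)+\frac{\Gamma'}{\Gamma}(1-\alpha)\Big]-\Gamma'(1)+\ln2.$$
By the duplication and reflection formulas, this is exactly the function $\beta(\alpha)$ of [3].

## 7. Conclusion

For $N$ coaxial Aharonov-Bohm rings in distinct planes, with arbitrary radii and non-integer fluxes, the partial amplitudes at every energy and in every dimension $d\ge2$ are
$$T_\nu(\lambda',\lambda)=\frac{Y(\lambda)^T\sigma M\,\tilde Y(-\lambda')}{\lambda-\lambda'}.$$
The vector $Y$ obeys the linear equation (18), whose coefficients obey the isomonodromic equations (21) and (22). It is determined uniquely by the Riemann-Hilbert problem (25)–(28), in which all data are explicit.

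For one ring, each partial wave is governed by a single solution of the Painlevé V equation (34). In three dimensions this solution is fixed by $h(0)=-m-\frac12$ and (39). The amplitude then has a convergent expansion beginning with (42), and
$$f\underset{kR\to0}{\longrightarrow}-R\,(1-2\alpha)\tan\pi\alpha.$$

The method depends on the common axis. Rings in general position, including linked rings, are not covered.

## Appendix. Analytic estimates

### A.1. Behaviour at a ring

Let $g$ have multiplier $e^{2\pi i\alpha}$ around $w=0$. Suppose that $g=O(1/|w|)$ and $\Delta g=O(|w|^{n-2})$, with $n=1$ or $2$. Here $\Delta$ is the Laplacian in $(\rho,z)$.

In the variable $\tau=\ln|w|$ we have $(\partial_\tau^2-\Lambda^2)g=O(e^{n\tau})$. The angular operator $\Lambda$ has eigenvalues $|j+\alpha|$, $j\in\mathbb Z$, none of which equals $n$.

A particular solution of size $O(e^{n\tau})$ in the angular $L^2$ norm is constructed as follows. For the finitely many modes with $\Lambda<n+1$, use variation of constants. For the rest, convolve with $-e^{-\Lambda|\tau|}/2\Lambda$. Interior estimates on annuli turn the $L^2$ bound into the pointwise bounds $O(|w|^n)$ for the function and $O(|w|^{n-1})$ for its gradient.

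The difference from $g$ is harmonic and $O(1/|w|)$. It is therefore a series in $w^{\alpha-1+j}$ and $\bar w^{j-\alpha}$ with $j\ge0$.

For solutions of (2), $n=1$ gives (6), and $n=2$ gives the longer expansion of bounded solutions. Both expansions may be differentiated once. The coefficients and remainders depend linearly and continuously on $(g,\Delta g)$ in the weighted supremum norms just used.

In particular, bounded solutions have locally finite Dirichlet integral. Conversely, the angular spectrum gives $\|g/w\|\le\|\nabla g\|/\min(\alpha,1-\alpha)$ in $L^2$ of a small disc. Interior estimates then give

$$\sup_{|w|=\varepsilon}|g|\le c\,\big(\|g/w\|+\varepsilon\|\Delta g\|\big).\tag{A.1}$$

So a function with finite Dirichlet integral and $\Delta g\in L^2$ is bounded.

### A.2. Existence and dependence on parameters

Let $H\ge0$ be the operator defined by the form $\int|\nabla\Psi|^2$ with the first condition in (1). It equals $-\Delta$ outside a ball, and its resolvent is locally compact. By the theorem of Sjöstrand and Zworski [17], for such an operator $(H-k^2)^{-1}$, acting from compactly supported $L^2$ functions to the local domain, continues meromorphically in $k$. The continuation is to the whole plane for odd $d$ and to the logarithmic cover for even $d$.

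A pole at real $k\neq0$ would give a nonzero outgoing solution bounded at the rings. By (8) its flux at infinity is zero. Rellich's lemma and unique continuation then force it to vanish. So there is no such pole.

To construct $\psi(\lambda)$, cut $\phi(\lambda)$ off inside a large ball and correct the error with the resolvent. To construct $Gs$, cut the singular terms of (6) off away from the rings and correct in the same way. In both cases the error is compactly supported and in $L^2$. The correction is bounded near the rings by (A.1). Together with A.1, this proves existence, uniqueness and the analyticity of $Y$ and $Q$.

For odd $d\ge3$, apply Hardy's inequality to $|\Psi|$, which has no jump. It gives $\|\Psi/r\|\le c\|\nabla\Psi\|$, and hence
$$\|\nabla(H+\kappa^2)^{-1}F\|\le c\|rF\|$$
uniformly in $\kappa>0$. So $k=0$ is not a pole either. At $k=0$ the solutions $Gs$ have $\nabla\Psi$ and $\Psi/r$ square integrable at infinity, and integration by parts shows that they are unique in this class. The function (36) belongs to the class, which justifies its use.

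To move the rings, take $\operatorname{Im}k>0$. Pull the problem back by a smooth family of axially symmetric diffeomorphisms that map discs to discs, act as translations of $(\rho,z)$ near each ring, and equal the identity far away. The form domain is then fixed and the form depends smoothly on the parameters. So does the pulled-back solution, and by (A.1) and A.1 so does its local expansion.

At a fixed point near ring $j$, the variation of $\psi$ is the variation of the pulled-back solution minus $(dR_j\,\partial_\rho+dz_j\,\partial_z)\psi$. This gives the singular and regular parts used in (20).

### A.3. Large $\lambda$

Omit the index $j$ and the factor $e^{i\lambda z_j}$, and put $s=\rho-R$. Denote the error scales in (27) and (28) by
$$\epsilon_1=|\lambda|^{-\mu}e^{R|\operatorname{Re}\lambda|},\qquad\epsilon_2=|\lambda|^{\mu-1}e^{-R|\operatorname{Re}\lambda|}.$$
Standard Bessel bounds give $\phi=O(\epsilon_1)$ for $\rho\le R$ and $\eta=O(\epsilon_2)$ for $\rho\ge R$.

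Subtract from $\mathcal G$ the singular terms of (23), multiplied by a smooth cutoff $\chi(s)$ supported in $|s|<R/2$ and equal to one near $s=0$. The remainder, and its images under $\partial_z$ and $P_+$, are integrable along the line. In the term carrying the factor $\lambda$, integrate by parts using $\phi=P_-\hat\phi$ or $\eta=-q^{-2}P_-\hat\eta$. This gains a factor $1/\lambda$. The remainder thus contributes $O(\epsilon_1)$ to $\Phi$ and $O(\epsilon_2)$ to $\Xi$.

On the two singular terms $\partial_z=\pm i\partial_\rho$. Moving this derivative onto the Bessel function gives
$$\Phi=\frac{\sin\pi\alpha}{2\pi}\int_{s<0}\chi\Big[\frac{\Gamma(\alpha)}{|s|^{\alpha}}(\lambda+\partial_\rho)\phi\;e^+-\frac{\Gamma(1-\alpha)}{|s|^{1-\alpha}}(\lambda-\partial_\rho)\phi\;e^-\Big]ds+O(\epsilon_1),$$
$$\Xi=\frac1{4\pi^2}\int_{s>0}\chi\Big[\frac{\Gamma(\alpha)}{s^{\alpha}}(\lambda+\partial_\rho)\eta\;e^++\frac{\Gamma(1-\alpha)}{s^{1-\alpha}}(\lambda-\partial_\rho)\eta\;e^-\Big]ds+O(\epsilon_2).$$

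On the ranges of integration, Hankel's expansions give
$$(\lambda\pm\partial_\rho)\phi=\pm\sqrt{2/\pi}\,(\pm\lambda)^{1-\mu}e^{\pm\lambda\rho}+O(\epsilon_1),$$
and, for $\pm\operatorname{Re}\lambda>0$,
$$(\lambda\mp\partial_\rho)\eta=\pm\sqrt{2\pi}\,(\pm\lambda)^\mu e^{\mp\lambda\rho}+O(\epsilon_2),\qquad(\lambda\pm\partial_\rho)\eta=O(\epsilon_2).$$

Finally, for $0<\beta<1$ and $|\arg\lambda|\le\pi$, the asymptotics of the incomplete gamma function give
$$\int_0^\infty\chi(\pm u)\,u^{\beta-1}e^{-\lambda u}\,du=\Gamma(\beta)\lambda^{-\beta}+O\big(|\lambda|^{-1}\max(1,e^{-R\operatorname{Re}\lambda})\big).$$
Substituting these formulas and using $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$, we obtain (27) and (28).
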